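\documentclass[a4paper,11pt]{amsart}

\usepackage[hmargin=2.4cm,vmargin=2.5cm,includehead]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\calG{\mathcal{G}}
\newcommand\setN{\mathbb{N}}
\newcommand\set[1]{\{#1\}}
\newcommand\size[1]{{\lvert #1\rvert}}
\DeclareMathOperator\Sub{\mathsf{Sub}}
\DeclareMathOperator\Ext{\mathsf{Ext}}
\DeclareMathOperator\In{In}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\title{A short proof of the Burling-control theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph class is Burling-controlled if large chromatic number in it always comes with a large clique or a large induced graph from Burling's sequence.
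Abrishami, Briański, Davies, Du, Masaříková, Rzążewski, and Walczak established this property for all $2$-controlled classes with no induced $1$-subdivision of $K_{t,t}$, and in particular for string graphs.

We give a short proof of their theorem whose only external ingredients are the theorems of Ramsey and Łoś.
It carries out Burling's recursion directly in the host graph, with sets of large chromatic number in place of the empty rectangles of the geometric construction.
\end{abstract}

\maketitle

\section{Introduction}

Which induced subgraphs must appear in a graph $G$ whose chromatic number $\chi(G)$ is very large compared to its clique number $\omega(G)$?
Scott~\cite{Sco97} conjectured that one can always find a subdivision of any prescribed graph.
Pawlik et~al.~\cite{PKK+14} refuted this by drawing, with line segments in the plane, the triangle-free graphs $B_1,B_2,\ldots$ of unbounded chromatic number that had been found by Burling~\cite{Bur65}.
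Chudnovsky, Scott, and Seymour~\cite{CSS21} then raised the possibility that every counterexample contains these graphs.

Write $\beta(G)$ for the largest $r$ such that $G$ has an induced copy of $B_r$.
Following~\cite{ABD+26}, call a class $\calG$ \emph{Burling-controlled} if $\chi$ is bounded by a function of $\omega$ and $\beta$ on the induced subgraphs of the members of $\calG$.
Call it \emph{$\rho$-controlled} if, for some function $f\colon\setN\to\setN$, we have $\chi(H)\leq f(c)$ whenever $H$ is an induced subgraph of a member of $\calG$ and all balls of radius $\rho$ in $H$ are $c$-colorable.
The \emph{$p$-subdivision} of a graph has exactly $p$ new vertices on each edge, and a \emph{$(\leq p)$-subdivision} has at most $p$.
The main theorem of Abrishami, Briański, Davies, Du, Masaříková, Rzążewski, and Walczak reads as follows.

\begin{theorem}[Abrishami et~al.\ {\cite[Theorem~2.9]{ABD+26}}]
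\label{thm:main}
Let\/ $t\geq 1$, and let\/ $\calG$ be a\/ $2$-controlled class in which no graph has the\/ $1$-subdivision of\/ $K_{t,t}$ as an induced subgraph.
Then\/ $\calG$ is Burling-controlled.
\end{theorem}

Their other Burling-control theorems are deduced from this one.
Among them are the following two.

\begin{theorem}[Abrishami et~al.\ {\cite[Theorem~1.1]{ABD+26}}]
\label{thm:string}
Intersection graphs of curves in the plane (string graphs) form a Burling-controlled class.
\end{theorem}

\begin{theorem}[Abrishami et~al.\ {\cite[Theorem~1.5]{ABD+26}}]
\label{thm:rho}
Let\/ $\rho\geq 2$, let\/ $F$ be a graph, and let\/ $\calG$ be a hereditary\/ $\rho$-controlled class in which no graph has an induced\/ $(\leq 2\rho+5)$-subdivision of\/ $F$.
Then\/ $\calG$ is Burling-controlled.
\end{theorem}

These results have since been applied to classes with an excluded induced minor by Hickingbotham, Illingworth, Micek, and Walczak~\cite{HIMW26}.
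They also supply the last step of the recent proof, presented by Walczak~\cite{Wal26}, that excluding all induced subdivisions of any one graph yields a Burling-controlled class.
Both papers quote the results of~\cite{ABD+26}, and we know of no earlier proof of Theorem~\ref{thm:main} other than the original one.

That proof has three parts.
First, Burling's sequence is traded for two auxiliary sequences, which are shown to have the same induced subgraphs \cite[Section~3]{ABD+26}.
Second, nested inductions on tidy clique-multicovers keep track of families of simultaneous embeddings, one family for each set of pairwise skew indices \cite[Section~4]{ABD+26}.
Third, within an induction on the clique number, independent multicovers are ruled out by quoting \cite[7.3]{CSS21}, which in turn rests on~\cite{CSS17}.

\subsection*{Our contribution}

We give a short and self-contained proof of Theorem~\ref{thm:main}; it occupies Sections~\ref{sec:large}--\ref{sec:main}.
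Its main new ingredient is an invariant, which we call a \emph{good pair}, that can be maintained when one more cover is added (Lemma~\ref{lem:cover}).
All earlier covers can then be merged into a single set, and a single partial copy of $B_r$ can be built by following the definition of $B_r$.
Thus we need no auxiliary sequences, no simultaneous embeddings, and no induction on the clique number.
Nor do we need the theorem on independent multicovers: the vertices discarded in failed attempts to add a cover are exactly the ones that produce a subdivision of $K_{t,t}$.
We work in an ultraproduct, which removes all computations with constants but gives no explicit bound on $\chi$.

Several ideas come from earlier work.
Nested covers, control by cliques, and the distinction between covers that are and are not complete to a later clique are due to Chudnovsky, Scott, and Seymour~\cite{CSS17,CSS21}.
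So is the idea of making a common neighbor $u$ of a clique $X$ behave like the members of $X$ and then discarding the second neighborhood of $X\cup\set{u}$.
The Ramsey argument that ends the proof of Lemma~\ref{lem:cover} is close to those in \cite[Section~3]{CSS21}.
Growing a Burling graph by taking one vertex at a time from the innermost cover is a key step in~\cite{ABD+26}.
Finally, our models imitate the probes and roots of Pawlik et~al.~\cite{PKK+14}.

\section{Overview}
\label{sec:overview}

We write $[n]=\set{1,\ldots,n}$, and $\chi(S)$ for the chromatic number of the subgraph induced on $S$.
An \emph{$s$-clique} is a clique with $s$ vertices.
A vertex \emph{sees} a set $S$ if it has a neighbor in $S$.
Let $N(S)$ be the set of all vertices that see $S$ (it may meet $S$), let $N[S]=S\cup N(S)$, and let $C(X)$ be the set of vertices adjacent to all members of $X$.
For sets of vertices $X$, $U$, and $O$, put
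\[\Gamma(X)=N(C(X)),\qquad\Gamma_U(X)=U\cap N(U\cap C(X)),\qquad\In_O(X)=\set{z\colon N(z)\cap O\subseteq C(X)}.\]
We drop the braces around singletons.
The set $\Gamma_U(X)$ is $\Gamma(X)$ computed in the subgraph induced on $U$, and it grows with $U$.
We call $\In_O(X)$ the \emph{inside} of $X$ with respect to $O$: a vertex of $O$ that sees it must be adjacent to all of $X$.
Note that $\In_{O\cup Y}(X)=\In_O(X)\cap\In_Y(X)$.

\subsection{Burling graphs}

A \emph{marked graph} is a finite graph in which the vertices of some independent set are declared \emph{marked}.
Given marked graphs $F$ and $H$ and a marked vertex $a$ of $F$, we form two new marked graphs.
\begin{itemize}
\item To get $\Ext(F,a)$, add to $F$ an unmarked vertex $b$ and a marked vertex $c$, and join $b$ to $c$ and to all neighbors of $a$.
\item To get $\Sub(F,a,H)$, take the disjoint union of $F-a$ and $H$, and join every marked vertex of $H$ to all neighbors of $a$ in $F$.
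\end{itemize}
Let $F^+$ be the result of applying $\Ext$ once at each marked vertex of $F$.
The unmarked vertices of $F^+$ induce a copy of $F$, in which each new vertex $b$ stands for the corresponding vertex $a$.

The graph $B_1$ is a single marked vertex $a$, and $B_2=\Ext(B_1,a)-a$ is an edge with one marked end.
For $r\geq 2$, the graph $B_{r+1}$ arises from $B_r$ by applying $\Sub(\,\cdot\,,a,B_r^+)$ once at each marked vertex $a$ of $B_r$.
This is the definition from \cite[Section~2.1]{ABD+26}, read one marked vertex at a time.
The order of the steps is irrelevant, as no step changes the neighborhood of another marked vertex.

\subsection{Excluded subdivisions and control}

For completeness, we recall how Theorems~\ref{thm:string} and~\ref{thm:rho} are deduced in~\cite{ABD+26}.
The results quoted here play no role in the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:string}]
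String graphs form a $2$-controlled class \cite[12.5]{CSS21}, and none of them contains an induced $1$-subdivision of $K_{3,3}$~\cite{Sin66}.
So Theorem~\ref{thm:main} applies with $t=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
Choose $t$ so that the $1$-subdivision of $F$ is a subgraph of $K_{t,t}$.
For $p\geq 1$, the $(2p+1)$-subdivision of $F$ is then an induced subgraph of the $p$-subdivision of $K_{t,t}$.
Hence $\calG$ excludes induced $p$-subdivisions of $K_{t,t}$ for all $p\in[\rho+2]$.
By \cite[1.10]{CSS21}, a hereditary $\rho$-controlled class with this property is $2$-controlled, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Idea of the proof}

This subsection is informal.
In the drawing of Pawlik et~al., a marked vertex is not a segment but a reservation: an empty rectangle in which the drawing can be continued, and which is reached from outside by crossing a prescribed set of segments.
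We reserve a set of large chromatic number instead.
The outside is a set $O$ of vertices, and each vertex of $O$ that sees the reserved set has prescribed neighbors in the part already built.

To perform $\Sub$, we build $H$ in the set reserved for $a$.
To perform $\Ext$, we choose a vertex $x$ and a set $Y$ of its neighbors, add $Y$ to the outside, and build $F$ inside $x$, among the vertices that see $Y$.
A vertex $u\in Y$ that sees the set reserved for $a$ can serve as $b$, and the inside of $u$ can be reserved for $c$.
In a triangle-free graph, no vertex of $O$ sees both the inside of $x$ and the inside of $u$, so the reservations do not interfere.
In general, $x$ is replaced by a clique of a suitable size $s$.

\section{Large sets}
\label{sec:large}

Fix a non-principal ultrafilter on $\setN$, and say that a property holds for \emph{almost all} $n$ if it holds on a member of the ultrafilter.
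The \emph{ultraproduct} $G$ of non-empty finite graphs $G_n$ has as vertices the sequences $(v_n)$ with $v_n\in V(G_n)$, two of them being equal (adjacent) if they are equal (adjacent) for almost all $n$.
Sets $S_n\subseteq V(G_n)$ determine the \emph{internal} set $[S_n]$ of those vertices $(v_n)$ that satisfy $v_n\in S_n$ for almost all $n$.

By Łoś's theorem \cite[Theorem~9.5.1]{Hod93}, a first-order statement about adjacency and finitely many vertices and internal sets is true in $G$ if and only if it is true in almost all $G_n$.
In particular, a finite graph is an induced subgraph of $G$ if and only if it is one of almost all $G_n$.
Also, finite sets are internal, and Boolean operations and the operations $N$, $C$, $\Gamma$, and $\In$ take internal sets to internal sets and can be computed coordinatewise.
\emph{From now on, all subsets of\/ $V(G)$ are understood to be internal.}

A set $[S_n]$ is \emph{small} if there is $c\in\setN$ with $\chi(S_n)\leq c$ for almost all $n$, and it is \emph{large} otherwise.
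Finite sets, subsets of small sets, and finite unions of small sets are small.

\begin{lemma}
\label{lem:limit}
If Theorem~\ref{thm:main} fails for\/ $t$, then there are\/ $k,r,s\geq 1$ and an ultraproduct\/ $G$ of finite graphs such that\/ $V(G)$ is large and the following holds:
\begin{enumerate}[label=\upshape{(G\arabic*)}]
\item\label{G-free} $\omega(G)\leq k$, and neither\/ $B_r$ nor the\/ $1$-subdivision of\/ $K_{t,t}$ is an induced subgraph of\/ $G$;
\item\label{G-control} every large set\/ $U$ contains an\/ $s$-clique\/ $X$ such that\/ $\Gamma_U(X)$ is large;
\item\label{G-clique} $\Gamma(K)$ is small for every\/ $(s+1)$-clique\/ $K$;
\item\label{G-nbr} $N[S]$ is small for every finite set\/ $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calG$ be a counterexample, $2$-controlled with a function $f$.
For some $k$ and $r$, the members of $\calG$ have induced subgraphs $G_n$ with $\omega(G_n)\leq k$, $\beta(G_n)<r$, and $\chi(G_n)>n$ for all $n$.
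Their ultraproduct $G$ has a large vertex set and satisfies~\ref{G-free}.

Every large set $U=[U_n]$ contains a vertex $v$ with $\Gamma_U(v)$ large.
Indeed, choose $v_n\in U_n$ maximizing $\chi(\Gamma_{U_n}(v_n))$.
In any graph, the ball of radius $2$ around a vertex $w$ is the union of $\Gamma(w)$ and an independent set.
So $\chi(\Gamma_{U_n}(v_n))\leq c$ implies $\chi(U_n)\leq f(c+1)$, and we can take $v=(v_n)$.

For a large set $U$, let $\sigma(U)\in[k]$ be the maximum size of a clique $X\subseteq U$ with $\Gamma_U(X)$ large.
Choose a large set $W=[W_n]$ for which $s=\sigma(W)$ is minimum.
Since $\sigma$ is monotone, all large sets $U\subseteq W$ have $\sigma(U)=s$.
Thus \ref{G-control} and \ref{G-clique} hold once $G$ is replaced by $G[W]$, which is the ultraproduct of the graphs $G_n[W_n]$.

Finally, suppose that $U=N(v)$ is large for some vertex $v$, and take $X\subseteq U$ as in~\ref{G-control}.
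Then $X\cup\set{v}$ is an $(s+1)$-clique and $\Gamma_U(X)\subseteq\Gamma(X\cup\set{v})$, contrary to~\ref{G-clique}.
This gives~\ref{G-nbr}.
\end{proof}

In the next two sections, we suppose that Theorem~\ref{thm:main} fails and fix $G,k,r,s,t$ as in Lemma~\ref{lem:limit}.

\section{Good pairs}
\label{sec:good}

A pair $(O,W)$ of subsets of $V(G)$ is \emph{good} if $W$ is large and every large set $U\subseteq W$ contains an $s$-clique $X$ such that $\Gamma_U(X)\cap\In_O(X)$ is large.
The pair $(\emptyset,V(G))$ is good by~\ref{G-control}, and a good pair stays good when $W$ is replaced by a large subset.

We need two facts about good pairs.
The first uses the standard device of cutting an ordered set at a prescribed chromatic number; see, e.g., \cite{McG96} or \cite[Section~2]{Wal26}.

\begin{lemma}
\label{lem:inside}
If\/ $(O,W)$ is good, then there is a large set\/ $W^+\subseteq W$ such that\/ $W\cap\In_O(u)$ is large for every\/ $u\in W^+$.
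\end{lemma}

\begin{proof}
Let $O=[O_n]$ and $W=[W_n]$.
List the vertices $v\in W_n$ in non-decreasing order of $g_n(v)=\chi(W_n\cap\In_{O_n}(v))$.
One vertex raises the chromatic number by at most $1$, so some initial segment $W_n^-$ has chromatic number exactly $\lfloor\chi(W_n)/2\rfloor$.
Then both $W^-=[W_n^-]$ and $W^+=W\setminus W^-$ are large.
As $(O,W)$ is good, $W^-$ contains an $s$-clique $X$ with $W\cap\In_O(X)$ large.
Pick $x=(x_n)\in X$; then $W\cap\In_O(x)$ is large too.
Every $u=(u_n)\in W^+$ satisfies $g_n(u_n)\geq g_n(x_n)$ for almost all $n$, and the lemma follows.
\end{proof}

A \emph{cover} in $(O,W)$ is a triple $(X,Y,Z)$ of subsets of $W$ such that $X$ is an $s$-clique, $Y\subseteq C(X)$, and $Z$ is a large subset of $N(Y)\cap\In_O(X)$.

\begin{lemma}
\label{lem:cover}
In every good pair\/ $(O,W)$, there is a cover\/ $(X,Y,Z)$ such that\/ $(O\cup Y,Z)$ is good.
\end{lemma}

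\begin{proof}
Suppose there is no such cover.
We construct large sets $W=W_0\supseteq W_1\supseteq\cdots$, $s$-cliques $X_j=\set{x_j^1,\ldots,x_j^s}$ for $j\geq 1$, sets $Y_{i,j}$ for $1\leq i\leq j$, and vertices $y_{i,j}$ and numbers $q(i,j)\in[s]$ for $1\leq i<j$, with the following properties:
\begin{enumerate}[label=\upshape{(\alph*)}]
\item\label{c-cover} $(X_i,Y_{i,j},W_j)$ is a cover in $(O,W)$ for $i\leq j$;
\item\label{c-nested} $X_j\cup Y_{j,j}\subseteq W_{j-1}$ and $W_j\cap N[X_j]=\emptyset$;
\item\label{c-discard} for $i<j$ and $x=x_j^{q(i,j)}$, we have
\[Y_{i,j}=Y_{i,j-1}\setminus N(x),\qquad y_{i,j}\in Y_{i,j-1}\cap N(x),\qquad W_j\cap N(y_{i,j})=\emptyset.\]
\end{enumerate}

Here is step $j$ of the construction.
If $i<j$ and $Z\subseteq W_{j-1}$ is large, then $(X_i,Y_{i,j-1},Z)$ is a cover, so $(O\cup Y_{i,j-1},Z)$ is not good.
That is, $Z$ has a large subset $U$ such that
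\begin{equation}
\label{eq:bad}
\Gamma_U(X)\cap\In_O(X)\cap\In_{Y_{i,j-1}}(X)\text{ is small for every $s$-clique }X\subseteq U.
\end{equation}
Property~\eqref{eq:bad} passes to subsets of $U$.
Hence, shrinking $j-1$ times, we find a large set $U\subseteq W_{j-1}$ that satisfies~\eqref{eq:bad} for all $i<j$.
Since $(O,W)$ is good, there is an $s$-clique $X_j\subseteq U$ such that $T=\Gamma_U(X_j)\cap\In_O(X_j)$ is large.
Let $Y_{j,j}=U\cap C(X_j)$, so that $(X_j,Y_{j,j},T)$ is a cover.

Now consider $i=1,\ldots,j-1$ in turn.
By~\eqref{eq:bad}, all of $T$ but a small set lies outside $\In_{Y_{i,j-1}}(X_j)$, and thus in the union of the $s$ sets $N(Y_{i,j-1}\setminus N(x))$ with $x\in X_j$.
So we can choose $x=x_j^{q(i,j)}$ such that, for $Y_{i,j}=Y_{i,j-1}\setminus N(x)$, the set $T\cap N(Y_{i,j})$ is large; replace $T$ by this set.
As $x\in W_{j-1}\subseteq N(Y_{i,j-1})$, we can also choose a neighbor $y_{i,j}$ of $x$ in $Y_{i,j-1}$.
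After the last $i$, let $W_j=T\setminus N[X_j\cup\set{y_{i,j}\colon i<j}]$, which is large by~\ref{G-nbr}.
This completes step $j$.

By Ramsey's theorem, $q(i,j)$ takes a single value $q$ on the pairs from some infinite set $I$ of indices.
Let $x_h=x_h^q$ for $h\in I$.
These vertices are distinct and pairwise non-adjacent by~\ref{c-nested}.
For $i<j$ in $I$, the vertex $y_{i,j}$ is adjacent to $x_i$ by~\ref{c-cover} and to $x_j$ by~\ref{c-discard}.
It is adjacent to no other $x_h$ with $h\in I$:
\begin{itemize}
\item if $h<i$, then $y_{i,j}\in Y_{i,i}\subseteq W_h$, and $W_h$ avoids $N(x_h)$;
\item if $i<h<j$, then $y_{i,j}\in Y_{i,j-1}\subseteq Y_{i,h}$, and $Y_{i,h}$ avoids $N(x_h)$;
\item if $j<h$, then $x_h\in W_j$, and $W_j$ avoids $N(y_{i,j})$.
\end{itemize}
In particular, these vertices $y_{i,j}$ are distinct from one another and from the vertices $x_h$.

Color each quadruple $i<i'<j<j'$ from $I$ by the labeled graph induced on $(y_{i,j},y_{i,j'},y_{i',j},y_{i',j'})$.
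Let $m=\max(t,k+1)$.
Ramsey's theorem gives a monochromatic set of indices $i_1<\cdots<i_m<j_1<\cdots<j_m$.
All $2\times 2$ submatrices of the $m\times m$ matrix $(y_{i_a,j_b})_{a,b\in[m]}$ then induce the same labeled graph.
Each of the six possible edges of that graph would turn one of the four sides or two diagonals of the matrix into an $m$-clique, whereas $m>k$.
So the entries of the matrix are pairwise non-adjacent.
Together with the vertices $x_{i_a}$ and $x_{j_b}$, they induce the $1$-subdivision of $K_{m,m}$, contrary to~\ref{G-free}.
\end{proof}

\section{Main result}
\label{sec:main}

A \emph{model} of a marked graph $F$ in a pair $(O,W)$ is a family $\set{P_v}_{v\in V(F)}$ of subsets of $W$ such that
\begin{enumerate}[label=\upshape{(M\arabic*)}]
\item\label{M-unmarked} for unmarked $v$, the set $P_v$ is a singleton $\set{p_v}$, and $v\mapsto p_v$ is an isomorphism from the subgraph of $F$ induced on the unmarked vertices to an induced subgraph of $G$;
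\item\label{M-large} for marked $v$, the set $P_v$ is large;
\item\label{M-see} if $v$ is marked and $y\in O$ sees $P_v$, then for every vertex $w\neq v$ of $F$, the vertex $y$ sees $P_w$ if and only if $vw\in E(F)$.
\end{enumerate}
Since marked vertices are pairwise non-adjacent, a model remains a model when the sets of marked vertices are replaced by large subsets.
Call $F$ \emph{unavoidable} if it has a model in every good pair.
The theorem is an immediate consequence of the next two lemmas, whose proofs follow it.

\begin{lemma}
\label{lem:sub}
If\/ $F$ and\/ $H$ are unavoidable and\/ $a$ is a marked vertex of\/ $F$, then\/ $\Sub(F,a,H)$ is unavoidable.
\end{lemma}

\begin{lemma}
\label{lem:ext}
If\/ $F$ is unavoidable and\/ $a$ is a marked vertex of\/ $F$, then\/ $\Ext(F,a)$ is unavoidable.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $B_1$ is unavoidable, as we can take $P_a=W$.
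Deleting a vertex clearly preserves unavoidability.
So by Lemmas~\ref{lem:sub} and~\ref{lem:ext}, the graphs $B_2,B_3,\ldots$ are unavoidable, and so is $B_r^+$.
Thus $B_r^+$ has a model in $(\emptyset,V(G))$.
By~\ref{M-unmarked}, its unmarked vertices give an induced copy of $B_r$ in $G$, contrary to~\ref{G-free}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Let $(O,W)$ be a good pair, and let $\set{P_v}_{v\in V(F)}$ be a model of $F$ in it.
Let $S$ be the finite set of all its vertices $p_v$.
By~\ref{G-nbr}, the pair $(O,P_a\setminus N[S])$ is good, so $H$ has a model $\set{P_v}_{v\in V(H)}$ in this pair.
We claim that the two models, with $P_a$ left out, form a model of $\Sub(F,a,H)$ in $(O,W)$.

Condition~\ref{M-large} is clear, and \ref{M-unmarked} holds because the second model avoids $N[S]$.
For~\ref{M-see}, let $y\in O$ see $P_v$, where $v\neq a$ is marked.
Only the vertices $w$ of the other model need attention.
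If $v\in V(F)$, then $y$ does not see $P_a$, so it sees no set of the second model, as required.
If $v\in V(H)$, then $y$ sees $P_a$.
So for $w\in V(F-a)$, it sees $P_w$ exactly when $aw\in E(F)$, again as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Let $(O,W)$ be a good pair, and let $W^+$ be as in Lemma~\ref{lem:inside}.
Lemma~\ref{lem:cover} gives a cover $(X,Y,Z)$ in $(O,W^+)$ such that $(O\cup Y,Z)$ is good.
The set $Y$ is small by~\ref{G-nbr}, so $(O\cup Y,Z\setminus Y)$ is good as well; let $\set{P_v}_{v\in V(F)}$ be a model of $F$ in it.

Since $\emptyset\neq P_a\subseteq N(Y)$, some vertex $u\in Y$ sees $P_a$.
It differs from all the vertices $p_w$, and by~\ref{M-see}, it is adjacent to $p_w$ exactly when $aw\in E(F)$.
The set $S=\Gamma(X\cup\set{u})$ is small by~\ref{G-clique}.
Replace $P_v$ by $P_v\setminus S$ for every marked vertex $v$ of $F$, and for the two new vertices of $\Ext(F,a)$, let
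\[P_b=\set{u},\qquad P_c=(W\cap\In_O(u))\setminus S.\]
We claim that this is a model of $\Ext(F,a)$ in $(O,W)$.
Condition~\ref{M-unmarked} holds by the choice of $u$, and \ref{M-large} holds because $u\in W^+$.

For~\ref{M-see}, let $y\in O$ see $P_v$, where $v$ is marked.
As $P_v$ avoids $S$, we have $y\notin C(X\cup\set{u})$.
If $v\in V(F)$, then $P_v\subseteq Z\subseteq\In_O(X)$, so $y\in C(X)$, and therefore $y$ is not adjacent to $u$.
Hence $y$ sees neither $P_b$ nor $P_c\subseteq\In_O(u)$, and it sees the correct sets in the model of $F$.
If $v=c$, then $y$ is adjacent to $u$, and therefore $y\notin C(X)$.
Hence $y$ sees $P_b$ but does not see $\In_O(X)$, which contains the entire model of $F$.
In both cases, \ref{M-see} holds.
\end{proof}

\section{Concluding remarks}

The excluded subdivision enters the proof only in Lemma~\ref{lem:cover}, and $2$-control only in Lemma~\ref{lem:limit}.
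Burling's construction is not involved before Section~\ref{sec:main}, where it appears because good pairs support the two operations that generate it.

We have not revisited the bound on the asymptotic dimension of region intersection graphs or the coloring algorithms in \cite[Sections~5 and~7]{ABD+26}.
The former is independent of Theorem~\ref{thm:main}.
The latter are extracted from the original finitary proof, which is also the one to use when an explicit bound on $\chi$ is wanted.
It would be interesting to know whether a quantitative version of Lemma~\ref{lem:cover} leads to better bounds.

\end{document}
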